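\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{Lower Bounds and a Sharp Decay Threshold for Non-Trivial Solutions of Equations of KdV Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a non-trivial solution of an equation of KdV type cannot stay localized, around any trajectory, with an exponential rate above an explicit threshold that depends only on the non-linearity and on the amplitude. Above this threshold we compute the exact growth rate in time of the weighted norm. For solutions dominated by a traveling wave of arbitrary speed with the shape of a soliton we find the optimal threshold, and we prove that it is attained only by the soliton.
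\end{abstract}

\section{Introduction and main results.}
\label{S1}

This paper is about the fastest exponential decay that a non-trivial solution of
\begin{equation}
\label{eq}
\left(\partial_t+\partial_x^3\right)u=a(u)\partial_xu,\qquad x\in\R,\quad t\ge0,
\end{equation}
can keep for all positive times. Here $a$ is real and continuous. We put
$$g(r)=-\int_0^ra(r')\,dr',$$
so that the equation reads $\partial_tu+\partial_x^3u+\partial_xg(u)=0$. By a \emph{solution} we always mean a real function $u\in C([0,\infty):H^1(\R))$ that satisfies \eqref{eq} in the sense of distributions and is bounded in $H^1$. The size of this bound will play no role. We write $\|\cdot\|$ for the norm of $L^2(\R)$.

Kenig, Ponce and Vega \cite{KPV} considered the case
\begin{equation}
\label{kpva}
|a(r)|\le M_1\left(|r|+|r|^j\right),\qquad j=1,2,3,\dots
\end{equation}
They proved that $u\equiv0$ if, for some $b\in\R$,
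\begin{equation}
\label{kpvb}
\sup_{t\ge0}\int e^{2\lambda|x-bt|}u^2(x,t)\,dx<\infty
\end{equation}
and $\lambda$ is large enough. Their threshold involves two unspecified constants, $M_1$, the $H^1$ bound, and a bound $M_3$ for $\int e^{|x-bt|}u^2dx$. In particular it depends on the width of the solution.

In our first result the threshold depends only on the non-linearity and the amplitude, and decay is assumed only at the initial time and on one side.

\begin{theorem}
\label{Th1}
Let $u\not\equiv0$ be a solution of \eqref{eq}. Assume that $A,M,\lambda>0$ satisfy
\begin{equation}
\label{hyp1}
|u|\le A,\qquad |g(r)|\le Mr^2\ \text{ for }|r|\le A,\qquad \lambda^2\ge9MA.
\end{equation}
If $e^{\lambda x}u(\cdot,0)\in L^2(\R)$, then
\begin{equation}
\label{growth}
\lim_{t\to\infty}\frac1t\log\left\|e^{\lambda x}u(\cdot,t)\right\|=\lambda^3.
\end{equation}
\end{theorem}

\begin{corollary}
\label{Cor}
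If $u\not\equiv0$ is a solution of \eqref{eq} and \eqref{hyp1} holds, then for all large $t$
$$\inf_{x_0\in\R}\int e^{2\lambda|x-x_0|}u^2(x,t)\,dx\ge e^{2\lambda^3t/3}.$$
\end{corollary}

Under \eqref{kpva} we can take $M=\frac12M_1(1+A^{j-1})$. So the conclusion of \cite{KPV} holds as soon as
$$\lambda^2\ge\tfrac92M_1\left(A+A^j\right),\qquad A=\sup|u|,$$
with no reference to $M_3$. Moreover, in \eqref{kpvb} the line $bt$ can be replaced by any function of $t$, and boundedness can be replaced by subexponential growth along one sequence of times.

The basic examples are the powers $g(r)=M|r|^jr$, $j\ge1$, with their solitons
\begin{equation}
\label{sol}
u(x,t)=B\sech^{2/j}\Big(\frac{j\lambda}2(x-\lambda^2t)\Big),\qquad \lambda^2=\frac2{j+2}MB^j,
\end{equation}
which decay like $e^{-\lambda|x|}$. For these equations the last condition in \eqref{hyp1} becomes $\lambda^2\ge9MA^j$, so \eqref{sol} shows that it is optimal up to the constant. Our second result gives the exact constant for solutions that lie below a traveling wave of this shape.

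\begin{theorem}
\label{Th2}
Let $j\ge1$ be real, $B,M,\lambda>0$ and $b\in\R$. Assume that $|g(r)|\le M|r|^{j+1}$ for $|r|\le B$, and let $u$ be a solution of \eqref{eq} such that
\begin{equation}
\label{hyp2}
|u(x,t)|\le B\sech^{2/j}\Big(\frac{j\lambda}2(x-bt)\Big),\qquad x\in\R,\quad t\ge0.
\end{equation}
If
\begin{equation}
\label{thr}
\lambda^2\ge\frac2{j+2}MB^j,
\end{equation}
then either $u\equiv0$, or else equality holds in \eqref{thr}, $b=\lambda^2$, and $u$ or $-u$ is the soliton \eqref{sol}.
\end{theorem}

\begin{remark}
The threshold \eqref{thr} cannot be lowered for any $j$. Indeed, if it fails and $g(r)=M|r|^jr$, the soliton with decay rate $\lambda$ has amplitude smaller than $B$, and so satisfies \eqref{hyp2} with $b=\lambda^2$. Notice also that Theorem \ref{Th2} with $j=1$ applies to every equation in the class \eqref{kpva}.
\end{remark}

\begin{remark}
In Theorem \ref{Th2} the number $B$ is the amplitude of the dominating wave, not that of $u$. It is natural to ask whether Theorem \ref{Th1} holds for $\lambda^2>\frac2{j+2}MA^j$ when $|g(r)|\le M|r|^{j+1}$. We have not been able to prove or disprove this, and we do not claim that the constant $9$ is optimal.
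\end{remark}

The theorem in \cite{KPV}, which extends to KdV the results of \cite{EKPV1} on Schr\"odinger equations, is the closest earlier result that we know. Other rigidity theorems for localized solutions use hypotheses of a different kind. These include closeness to a soliton (Martel and Merle \cite{MM}), closeness to a multi-soliton or complete integrability (Friederich \cite{F}), periodicity in time (Mu\~noz and Ponce \cite{MP}), and a defocusing power non-linearity (Tao \cite{T}, Kwon and Shao \cite{KS}). On bounded time intervals the critical decay is $e^{-cx_+^{3/2}}$ rather than linear exponential, see \cite{EKPV2} and \cite{ILP}.

The proof of Theorem \ref{Th1} has three ingredients. The first is Kato's weighted identity \cite{Ka}, which controls the position $X(t)$ of the front of the solution. The second is the holomorphic function
$$\Phi(k)=\lim_{t\to\infty}e^{-k^3t}\int e^{kx}u(x,t)\,dx,$$
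which plays the part of a reflection coefficient. Everything reduces to showing that $\Phi\not\equiv0$. The third is a compactness argument at times when $X$ is touched from above by a very flat parabola. If $\Phi\equiv0$, it produces a holomorphic function that is too small to have the norm that it must have. A resonant curve is crossed by means of subharmonicity, in the spirit of the normal family theorems of Levinson and Domar \cite{D}.

For Theorem \ref{Th2} we follow \cite{KPV} in using a convex Carleman weight in the moving frame. Our weights are powers of $\cosh$. For them there is an exact sum of squares (Claim \ref{CL5}), modeled on the identity of Tr\`eves for Gaussian weights \cite[Lemma 17.2.2]{H}. An invariant measure separates the time frequencies, and the soliton appears at frequency zero as the ground state of a P\"oschl--Teller operator.

Theorem \ref{Th1} and Corollary \ref{Cor} are proved in Section \ref{S2}, and Theorem \ref{Th2} in Section \ref{S3}.

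\section{Proof of Theorem \ref{Th1}.}
\label{S2}

Replacing $u$ by $A^{-1}u(x/\kappa,t/\kappa^3)$ with $\kappa=2\lambda/3$, we may assume that
$$\lambda=\tfrac32,\qquad |u|\le1,\qquad |g(r)|\le\tfrac14r^2\ \text{ for }|r|\le1.$$
Constants $C$ may depend on $u$. Let $G(r)=\int_0^rg$. If $\phi$ is smooth and bounded together with its derivatives, then mollifying the equation in $x$ gives Kato's identity
\begin{equation}
\label{kato}
\frac d{dt}\int\phi u^2=-3\int\phi'u_x^2+\int\phi'''u^2+2\int\phi'\big(ug(u)-G(u)\big).
\end{equation}
In particular $\|u(t)\|$ is constant, and it is not zero. We define the front $X(t)$ by
\begin{equation}
\label{front}
\int e^{2(x-X(t))}u^2(x,t)\,dx=\frac12.
\end{equation}

\begin{claim}
\label{CL1}
We have
\begin{equation}
\label{pers}
\|e^{\sigma x}u(t)\|\le e^{\sigma(\sigma^2+2/3)t}\|e^{\sigma x}u(0)\|,\qquad 0<\sigma\le\tfrac32.
\end{equation}
The function $X$ is well defined and continuous, $-C(1+t)\le X(t)\le X(0)+\frac53t$, and
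\begin{equation}
\label{bath}
\int e^{\sigma x}u^2(x,t)\,dx\le\frac{e^{\sigma X(t)}}\sigma,\qquad0<\sigma\le2.
\end{equation}
\end{claim}

\underline{Proof} Take $\phi=e^{2\sigma x}/(1+\varepsilon e^{2\sigma x})$. Then
$$0<\phi'\le2\sigma\phi,\qquad \frac{3(\phi'')^2}{4\phi'}-\frac{\phi'''}2=\sigma^2\phi'.$$
Hence the first two terms on the right of \eqref{kato} add up to $-3\|(\sqrt{\phi'}u)_x\|^2+\sigma^2\int\phi'u^2$. Since $2|ug(u)-G(u)|\le\frac23u^2$, Gronwall's lemma and $\varepsilon\to0$ give \eqref{pers}. The case $\sigma=1$ is the upper bound for $X$. The case $\sigma=3/2$, interpolated with $u\in C([0,\infty):L^2)$, gives the continuity.

Now take $\phi=\phi_0(x/R)$, where $R\ge1$, $0\le\phi_0\le1$, $\phi_0=0$ on $(-\infty,-2]$ and $\phi_0=1$ on $[-1,\infty)$. The right hand side of \eqref{kato} is $O(1/R)$. So if $R=C(1+t)$ with $C$ large, at least half of $\|u(t)\|^2$ lies in $x>-2R$. This gives the lower bound for $X$.

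Finally, with $y=x-X(t)$ we have $(e^{\sigma y}-e^{2y})(u^2-\mathbf 1_{y<0})\le0$. Integrating and using \eqref{front} we get \eqref{bath}.

\medskip

By Claim \ref{CL1} the number
$$b=\limsup_{t\to\infty}X(t)/t$$
is finite and $b\le5/3$. For $k=\sigma+i\xi$ in the strip $\Sigma=\{0<\sigma<3/2\}$ put
$$U(k,t)=\int e^{kx}u(x,t)\,dx,\qquad N(k,t)=k\int e^{kx}g(u(x,t))\,dx.$$
Both functions are continuous, and holomorphic in $k$. From the equation and \eqref{bath},
\begin{equation}
\label{ode}
\partial_tU=k^3U+N,\qquad|N(k,t)|\le\frac{|k|}{4\sigma}e^{\sigma X(t)}.
\end{equation}
Write
$$q(k)=\sigma^2-3\xi^2-b,\qquad\text{so that}\qquad\Re(k^3-bk)=\sigma q(k).$$
The set $\Omega=\{k\in\Sigma:q(k)>0\}$ is connected and contains the interval $(\sqrt{5/3},3/2)$. By \eqref{ode},
$$\Phi(k)=\lim_{t\to\infty}e^{-k^3t}U(k,t)=U(k,0)+\int_0^\infty e^{-k^3t}N(k,t)\,dt$$
converges locally uniformly in $\Omega$, so $\Phi$ is holomorphic there.

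\begin{claim}
\label{CL2}
$\Phi$ does not vanish identically.
\end{claim}

We postpone the proof and first deduce the theorem and its corollary.

The zeros of $\Phi$ are isolated. Hence there are real $\sigma<\lambda$, arbitrarily close to $\lambda$, such that $|U(\sigma,t)|\ge c_\sigma e^{\sigma^3t}$ for large $t$, with $c_\sigma>0$. Define $L(t)$ by $\|e^{\lambda x}u(t)\|=e^{\lambda L(t)}$. Using $|u|\le1$ for $x<L(t)$ and Cauchy--Schwarz for $x>L(t)$ we get $|U(\sigma,t)|\le C_\sigma e^{\sigma L(t)}$. Therefore $\liminf L(t)/t\ge\lambda^2$.

For the opposite inequality take $7/5\le\sigma<\lambda$. By \eqref{ode}, Plancherel's theorem and Claim \ref{CL1},
$$\|e^{\sigma x}u(t)\|\le Ce^{\sigma^3t}+C\int_0^te^{\sigma^3(t-t')}\left((t-t')^{-1/4}+(t-t')^{-3/4}\right)e^{5\sigma t'/3}dt'\le Ce^{\sigma^3t},$$
with $C$ independent of $\sigma$. Letting $\sigma\to\lambda$ we obtain \eqref{growth}.

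\medskip

\underline{Proof of Corollary \ref{Cor}} If the integral is always infinite there is nothing to prove. Otherwise, after a translation in time, Theorem \ref{Th1} applies. By \eqref{pers} with $\sigma$ small, $\int_{x>7t/10}u^2\to0$. So $\|e^{-\lambda x}u(t)\|\ge ce^{-7\lambda t/10}$ for large $t$. For every $x_0$,
$$\int e^{2\lambda|x-x_0|}u^2\,dx\ge\|e^{\lambda x}u(t)\|\,\|e^{-\lambda x}u(t)\|\ge e^{(\lambda^3-7\lambda/10-o(1))t},$$
and it is enough to notice that $7/10<\lambda^2/3$.

\medskip

The proof of Claim \ref{CL2} uses the following estimate.

\begin{claim}
\label{CL3}
Let $0<\rho\le1$, $T>0$ and $0<|\Re\tau_0|\le1$. Let $f(\tau,t)$ be $C^1$ for $|\tau-\tau_0|\le\rho$, $|t|\le T$, holomorphic in $\tau$, and such that
$$|\partial_tf-\tau f|\le e^{t^2/T},\qquad|f|\le e^{\rho^2T/8}.$$
Then $|f(\tau_0,0)|\le C_0/|\Re\tau_0|$, with $C_0$ universal.
\end{claim}

\underline{Proof} Write $r=\Re\tau$, $r_0=\Re\tau_0$ and $\Psi(\tau,t)=e^{-\tau t}f(\tau,t)$, so that $|\partial_t\Psi|\le e^{t^2/T-rt}$. Since $|r|\le2$ we can define $H(\tau)=\Psi(\tau,rT/2)$. For $t$ between $0$ and $rT/2$ we have $t^2/T-rt\le-rt/2$. Hence
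$$|H(\tau_0)-f(\tau_0,0)|\le2/|r_0|.$$
We also have
$$|\bar\partial H|\le\frac T4e^{-r^2T/4},\qquad|H|\le e^{\rho^2T/8}e^{-r^2T/4}.$$
The entire function $E(\tau)=\exp\big(\frac T2r_0(\tau-\tau_0)+\frac T8(\tau-\tau_0)^2\big)$ satisfies $E(\tau_0)=1$ and
$$|E(\tau)|\,e^{-r^2T/4}=e^{-r_0^2T/4}\,e^{-T|\tau-\tau_0|^2/8}.$$
The Cauchy--Pompeiu formula for $EH$ on the disc $|\tau-\tau_0|\le\rho$ now gives
$$|H(\tau_0)|\le e^{-r_0^2T/4}\Big(1+\frac T2\int_0^\infty e^{-T\zeta^2/8}d\zeta\Big)=e^{-r_0^2T/4}\Big(1+\sqrt{\pi T/2}\Big).$$
The last expression is at most a universal constant times $1/|r_0|$.

\medskip

\underline{Proof of Claim \ref{CL2}} Assume that $\Phi\equiv0$. We shall reach a contradiction in five steps.

\medskip

\underline{\sc Step \rm 1}. \emph{A rough bound.} Fix $\varepsilon>0$ and let $k$ vary in a compact subset of $\Sigma$. We have $X(t)\le(b+\varepsilon)t+C_\varepsilon$. If $q(k)\le2\varepsilon$ we integrate \eqref{ode} from time $0$. If $q(k)\ge2\varepsilon$ we use $\Phi(k)=0$, which says that
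$$U(k,t)=-\int_t^\infty e^{k^3(t-t')}N(k,t')\,dt'.$$
In both cases $|U(k,t)|\le C_\varepsilon(1+t)e^{\sigma(b+2\varepsilon)t}$. Therefore
\begin{equation}
\label{rough}
|U(k,t)|\le e^{\sigma bt+o(t)}\quad\text{as }t\to\infty,\text{ locally uniformly in }\Sigma.
\end{equation}

\underline{\sc Step \rm 2}. \emph{Choice of the times.} Put $Y(t)=X(t)-bt$ and take $T_n\to\infty$ with $Y(T_n)=o(T_n)$. Let $t_n$ maximize $Y(t)-(t-T_n)^2/T_n$ over $t\ge0$. For every $\varepsilon>0$,
$$Y(T_n)+(t_n-T_n)^2/T_n\le Y(t_n)\le\varepsilon t_n+C_\varepsilon.$$
Hence $t_n/T_n\to1$ and $Y(t_n)=o(T_n)$. With $b_n=b+2(t_n-T_n)/T_n$ we have $b_n\to b$, and by maximality
\begin{equation}
\label{parab}
X(t_n+t)\le X(t_n)+b_nt+t^2/T_n,\qquad t\ge-t_n.
\end{equation}
Define
$$F_n(k,t)=e^{-k(X(t_n)+b_nt)}U(k,t_n+t),\qquad P_n(k)=k^3-b_nk.$$
From \eqref{ode}, \eqref{rough} and \eqref{parab} we get, for $n$ large and $|t|\le T_n/2$,
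\begin{equation}
\label{Fn}
|\partial_tF_n-P_nF_n|\le\frac{|k|}{4\sigma}e^{\sigma t^2/T_n},\qquad|F_n|\le e^{o(T_n)}.
\end{equation}
The second bound is uniform in $t$ and locally uniform in $k\in\Sigma$.

\medskip

\underline{\sc Step \rm 3}. \emph{Passage to the limit.} Take a compact subset of $\Sigma$ on which $|q|>\theta$, where $0<\theta<1/2$. We integrate the first inequality in \eqref{Fn}, with the factor $e^{-P_nt}$, between $0$ and $\theta T_n\operatorname{sgn}q(k)$. On this interval $t^2/T_n\le\theta|t|$, and the term at the far endpoint tends to zero by the second inequality. Since $\Re P_n\to\sigma q$, we obtain uniformly on the compact set
\begin{equation}
\label{off}
|F_n(k,0)|\le\frac{|k|}{4\sigma^2(|q(k)|-\theta)}+o(1).
\end{equation}

Next let $k_*=\sigma_*+i\xi_*\in\Sigma$ satisfy $q(k_*)=0$. Then $\tau_*=k_*^3-bk_*$ is purely imaginary, and
$$3k_*^2-b=2\sigma_*(\sigma_*+3i\xi_*)\neq0.$$
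So there is $0<\rho\le1$ such that, for large $n$, $P_n$ has a holomorphic inverse near $k_*$ that maps the disc $|\tau-\tau_*|\le2\rho$ into a fixed compact subset of $\Sigma$. By \eqref{Fn}, Claim \ref{CL3} applies with $T=T_n/2$ to a fixed multiple of $F_n(P_n^{-1}(\tau),t)$. It gives
$$|F_n(P_n^{-1}(\tau),0)|\le C/|\Re\tau|,\qquad|\tau-\tau_*|\le\rho.$$
The square root of the left hand side is subharmonic, and $|\Re\tau|^{-1/2}$ is locally integrable. Hence $F_n(\cdot,0)$ is bounded, uniformly in $n$, in a fixed neighborhood of $k_*$.

By Montel's theorem a subsequence of $F_n(\cdot,0)$ converges locally uniformly in $\Sigma$ to a holomorphic function $F$. Letting $\theta\to0$ in \eqref{off} we get
\begin{equation}
\label{Fbound}
|F(k)|\le\frac{|k|}{4\sigma^2|q(k)|}\qquad\text{if }q(k)\ne0.
\end{equation}

\underline{\sc Step \rm 4}. \emph{The norm of $F$.} By Plancherel's theorem, \eqref{front} and \eqref{parab},
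$$\int|F_n(1+i\xi,0)|^2d\xi=\pi,\qquad\int|F_n(1+i\xi,-1)|^2d\xi\le\pi e^{2/T_n}.$$
Integrating \eqref{Fn} over $[-1,0]$ we find
$$|F_n(1+i\xi,0)|\le Ce^{-3\xi^2}|F_n(1+i\xi,-1)|+\frac C{1+|\xi|}.$$
So the integrals over $|\xi|>R$ tend to zero uniformly in $n$ as $R\to\infty$, and
\begin{equation}
\label{pi}
\int|F(1+i\xi)|^2d\xi=\pi.
\end{equation}

\underline{\sc Step \rm 5}. \emph{The contradiction.} Fix $k_0=1+i\xi$ and $0<\rho<1/2$. On the circle $k=k_0+\rho z$, $|z|=1$, the geometric means of $|k|$ and of $\sigma$ are $|k_0|$ and $\frac12(1+\sqrt{1-\rho^2})$. On the same circle $z^2q$ is a polynomial in $z$ of the form
$$\rho^2z^4+\rho(1+3i\xi)z^3+\dots$$
Call its roots $z_1,\dots,z_4$. By Jensen's formula the geometric mean of $|q|$ is
$$\rho^2\prod_i\max\{1,|z_i|\}\ge\max\Big\{\rho^2,\frac\rho4\sqrt{1+9\xi^2}\Big\}.$$
We use the subharmonicity of $\log|F|$ together with \eqref{Fbound}, and let $\rho\to1/2$. This gives
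$$|F(1+i\xi)|\le\frac14\Big(\frac4{2+\sqrt3}\Big)^2\sqrt{1+\xi^2}\,\min\Big\{4,\frac8{\sqrt{1+9\xi^2}}\Big\}\le\frac14\Big(\frac4{2+\sqrt3}\Big)^2\frac8{\sqrt3}<\frac32.$$
On the other hand, put $w=(1-b)/3$ and $d=\big||\xi|-\sqrt{\max\{w,0\}}\big|$. Then
$$|q(1+i\xi)|=3|\xi^2-w|\ge3d\max\{d,|\xi|\},$$
so \eqref{Fbound} yields $|F(1+i\xi)|^2\le\frac1{144}(d^{-4}+d^{-2})$. Each value of $d$ is taken at most four times. Therefore
$$\int|F(1+i\xi)|^2d\xi\le4\left(\frac94\cdot\frac14+\frac1{144}\int_{1/4}^\infty(\zeta^{-4}+\zeta^{-2})\,d\zeta\right)=\frac94+\frac{19}{27}<3.$$
This contradicts \eqref{pi}. Claim \ref{CL2}, and with it Theorem \ref{Th1}, is proved.

\section{Proof of Theorem \ref{Th2}.}
\label{S3}

Put $s=2/j\in(0,2]$. After a change of scale we may assume that $\lambda=s$, and then \eqref{thr} reads $MB^j\le s(s+1)$. We use the notation
$$\varphi(y)=\cosh y,\qquad D=-i\,\frac d{dy}.$$
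The function $v(y,t)=u(y+bt,t)$ satisfies
\begin{equation}
\label{v}
\begin{gathered}
\partial_tv-b\partial_yv+\partial_y^3v+\partial_yg(v)=0,\\
|v|\le B\varphi^{-s},\qquad|g(v)|\le s(s+1)\varphi^{-2}|v|.
\end{gathered}
\end{equation}
The Carleman weight will be $\varphi^m$, where
$$m=1\quad\text{if }s\le1\text{ or }b\ge s^2,\qquad\qquad m=s+1\quad\text{otherwise.}$$

\begin{claim}
\label{CL4}
Let $\omega\in\R$, and let $z,h$ be complex functions such that $\varphi^\sigma z$ and $\varphi^{\sigma+2}h$ belong to $L^2(\R)$ for all $\sigma<s$, and
\begin{equation}
\label{fiber}
(D^3+bD-\omega)z=Dh.
\end{equation}
Then
\begin{equation}
\label{carl}
\|\varphi^mh\|\ge s(s+1)\|\varphi^{m-2}z\|.
\end{equation}
If $z\ne0$ and equality holds, then $\omega=0$, $b=s^2$ and $z$ is a multiple of $\varphi^{-s}$.
\end{claim}

We first show how the theorem follows. Assume that $u\not\equiv0$.

Since $u$ is bounded in $H^1$ and $\partial_tu$ is bounded in $H^{-2}$, $v$ is uniformly continuous. Let $\mathcal K$ be the set of locally uniform limits in $\R^2$ of sequences $v(\cdot,\cdot+t_n)$ with $t_n\to\infty$. It is a non-empty compact metrizable space on which the time translations act continuously. Every $w\in\mathcal K$ satisfies \eqref{v}. By dominated convergence and the conservation of the $L^2$ norm,
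\begin{equation}
\label{mass}
\|w(\cdot,0)\|=\|u(0)\|\ne0.
\end{equation}

By the Krylov--Bogolyubov theorem $\mathcal K$ carries an invariant probability measure $\mathbb P$. The translations form a strongly continuous unitary group on the separable space $L^2(\mathcal K,\mathbb P)$. By the spectral theorem there is a unitary map onto a space $L^2(\Theta,d\theta)$, with $d\theta$ $\sigma$-finite, that turns this group into multiplication by $e^{it\omega(\theta)}$ with $\omega$ real. Let $z(y,\theta)$ and $h(y,\theta)$ be the images of the functions $w\mapsto w(y,0)$ and $w\mapsto g(w(y,0))$. The images of $w(y,t)$ and $g(w(y,t))$ are then $e^{it\omega}z$ and $e^{it\omega}h$.

Testing the equation against a countable dense family of test functions, we see that \eqref{fiber} holds for almost every $\theta$, with $\omega=\omega(\theta)$. By unitarity, Fubini's theorem and the bounds in \eqref{v}, the decay hypotheses of Claim \ref{CL4} also hold for almost every $\theta$. For the same reasons
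\begin{align*}
\int_\Theta\|\varphi^mh\|^2d\theta&=\int_{\mathcal K}\|\varphi^mg(w(\cdot,0))\|^2d\mathbb P\\
&\le s^2(s+1)^2\int_{\mathcal K}\|\varphi^{m-2}w(\cdot,0)\|^2d\mathbb P=s^2(s+1)^2\int_\Theta\|\varphi^{m-2}z\|^2d\theta.
\end{align*}
These integrals are finite because $m-2<s$. Comparing with \eqref{carl} we conclude that equality holds here, and also in \eqref{carl} for almost every $\theta$.

By \eqref{mass}, $z$ is not zero. So $b=s^2$, and $z(\cdot,\theta)$ is a multiple of $\varphi^{-s}$ for almost every $\theta$. Consequently, for almost every $w$,
$$w(y,0)=c(w)\varphi^{-s}(y),\qquad0<|c(w)|\le B.$$
For such $w$ we have $|g(w)|\le M|c(w)|^j\varphi^{-2}|w|$ at $t=0$. Hence equality in the chain above forces $M|c(w)|^j\ge s(s+1)\ge MB^j$ almost everywhere. Thus $|c(w)|=B$, and \eqref{thr} is an equality.

Now \eqref{mass} gives $\|v(t)\|=\|B\varphi^{-s}\|$ for all $t\ge0$. Since $|v|\le B\varphi^{-s}$ and $v$ is continuous, either $v=B\varphi^{-s}$ or $v=-B\varphi^{-s}$. This is the conclusion of Theorem \ref{Th2}.

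\medskip

It remains to prove Claim \ref{CL4}. The main tool is the following identity. For a real polynomial $p$ put
$$\delta p(\xi)=\frac{p(\xi+i)-p(\xi-i)}{2i},$$
which is again a real polynomial.

\begin{claim}
\label{CL5}
If $p$ is a real polynomial of degree $d$, $m\in\R$ and $\varphi^m\chi\in H^d(\R)$, then
\begin{equation}
\label{treves}
\|\varphi^mp(D)\chi\|^2=\sum_{k=0}^d\binom{2m}k\left\|\varphi^{-m}(\delta^kp)(D)\big(\varphi^{2m-k}\chi\big)\right\|^2.
\end{equation}
\end{claim}

\underline{Proof} By density we may assume that $\chi\in C_0^\infty$. We start from
$$\varphi(y)\varphi(y+\alpha+\beta)=\varphi(y+\alpha)\varphi(y+\beta)+\sinh\alpha\sinh\beta.$$
For small real $\alpha,\beta$ we raise this to the power $2m$ and use the binomial series. Then we multiply by $\varphi^{-2m}(y)\chi(y+\alpha)\overline{\chi(y+\beta)}$ and integrate. With $\chi_k=\varphi^{2m-k}\chi$, and after a translation on the left hand side, we get
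\begin{multline*}
\int\varphi^{2m}(y)\chi(y-\beta)\overline{\chi(y-\alpha)}\,dy\\
=\sum_{k\ge0}\binom{2m}k(\sinh\alpha\sinh\beta)^k\int\varphi^{-2m}(y)\chi_k(y+\alpha)\overline{\chi_k(y+\beta)}\,dy.
\end{multline*}
Apply $p(-i\partial_\alpha)p(i\partial_\beta)$ at $\alpha=\beta=0$. The left hand side becomes $\|\varphi^mp(D)\chi\|^2$. On the right hand side
$$p(-i\partial_\alpha)\big[(\sinh\alpha)^k\chi_k(y+\alpha)\big]_{\alpha=0}=(-i)^k(\delta^kp)(D)\chi_k(y),$$
and the factor that depends on $\beta$ gives the complex conjugate. This proves \eqref{treves}.

\medskip

\underline{Proof of Claim \ref{CL4}} Assume that $z\neq0$. We shall use several times the identity
\begin{equation}
\label{PT}
\|F'+\ell\tanh y\,F\|^2=\|F'\|^2+\ell^2\|F\|^2-\ell(\ell+1)\|\varphi^{-1}F\|^2,
\end{equation}
valid for $\ell\in\R$ and $F\in H^1$, which is an integration by parts. Notice also that
\begin{equation}
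\label{num}
4m(2m-1)>s^2(s+1)^2\qquad\text{if }m=s+1,
\end{equation}
because $s\le2$.

The Fourier transforms $\hat z$ and $\hat h$ are holomorphic in $|\Im\xi|<s$ and $|\Im\xi|<s+2$ respectively. With $p(\xi)=\xi^3+b\xi-\omega$ we have $p\hat z=\xi\hat h$. We shall apply the Paley--Wiener theorem in the following form. If $p_1$ is a polynomial of degree $d$ and $\hat h/p_1$ is holomorphic in $|\Im\xi|<\beta$, where $0<\beta\le s+2$, then $\hat h/p_1=\hat\chi$ with $\varphi^\sigma\chi\in H^d$ for all $\sigma<\beta$.

We distinguish five cases.

\medskip

\underline{\sc Case \rm 1}. $\omega=0$ and $b=\ell^2$ with $\ell\ge s$. Here $m=1$.

We have $(D^2+\ell^2)z=h$. By \eqref{PT},
$$\|z'+\ell\tanh y\,z\|^2+\ell(\ell+1)\|\varphi^{-1}z\|^2=\Re\int h\bar z\le\|\varphi h\|\,\|\varphi^{-1}z\|.$$
This gives \eqref{carl}, with equality only if $\ell=s$ and $z$ is a multiple of $\varphi^{-s}$. For later use we record that the same computation proves, for every $\ell>0$,
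\begin{equation}
\label{green}
\|\varphi^{-1}(\Gamma_\ell*\psi)\|\le\frac{\|\varphi\psi\|}{\ell(\ell+1)},\qquad\Gamma_\ell(y)=\frac{e^{-\ell|y|}}{2\ell}.
\end{equation}
In all the remaining cases we shall see that \eqref{carl} is strict.

\medskip

\underline{\sc Case \rm 2}. $\omega=0$ and $b<s^2$.

The zeros of $\xi^2+b$ lie in $|\Im\xi|<s$, where $\hat z=\hat h/(\xi^2+b)$ is holomorphic. So $\hat z$ is holomorphic in $|\Im\xi|<s+2$, and $\varphi^mz\in H^2$. Claim \ref{CL5} for the polynomial $\xi^2+b$ gives
$$\|\varphi^mh\|^2\ge8m\|\varphi^{-m}(\varphi^{2m-1}z)'\|^2+4m(2m-1)\|\varphi^{m-2}z\|^2.$$
If $m=s+1$ we conclude by \eqref{num}. If $m=1$, then $s\le1$ and $4\ge s^2(s+1)^2$. The first term on the right is then positive, because $\varphi z$ is a non-zero element of $L^2$.

\medskip

From now on $\omega\neq0$. Then $p(0)\ne0$, so $\hat h/p=\hat z/\xi$ is holomorphic in $|\Im\xi|<s$. It is the Fourier transform of a function $\chi$ with
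$$z=D\chi,\qquad h=p(D)\chi.$$
If all the roots of $p$ are real we put $\ell=0$. Otherwise, since their sum is zero, they can be written as $-2\mu$ and $\mu\pm i\ell$, with $\mu\in\R$ and $\ell>0$.

\medskip

\underline{\sc Case \rm 3}. Either $\ell<s$, or $m=1$ and $\ell>1$.

Here $\hat\chi$ is holomorphic in a strip $|\Im\xi|<\beta$ with $\beta>m$, so $\varphi^m\chi\in H^3$. We apply Claim \ref{CL5} with
$$\delta p=3\xi^2+b-1,\qquad\delta^2p=6\xi,\qquad\delta^3p=6.$$
If $m=1$ we obtain
$$\|\varphi h\|^2\ge2\|\varphi^{-1}(3D^2+b-1)(\varphi\chi)\|^2+36\|\varphi^{-1}z\|^2.$$
The first term on the right is positive because $\varphi\chi$ is a non-zero element of $L^2$, and $36\ge s^2(s+1)^2$.

If $m=s+1$, an integration by parts gives
\begin{align*}
\|\varphi^{-m}(\varphi^{2m-2}\chi)'\|^2&=\|\varphi^{m-2}\chi'\|^2+2(m-1)\int\varphi^{2m-4}\left(2\tanh^2y-\varphi^{-2}\right)|\chi|^2\\
&\ge\|\varphi^{m-2}z\|^2-2(m-1)\|\varphi^{m-3}\chi\|^2.
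\end{align*}
All the terms in \eqref{treves} are non-negative. The one with $k=2$ is $36m(2m-1)$ times the left hand side above. The one with $k=3$ is $24m(2m-1)(m-1)\|\varphi^{m-3}\chi\|^2$. Keeping the latter and one third of the former we get
$$\|\varphi^mh\|^2\ge12m(2m-1)\|\varphi^{m-2}z\|^2,$$
and we conclude by \eqref{num}.

\medskip

In the last two cases $\ell\ge s$. Define $f$ by $\hat f=\hat h/(\xi+2\mu)$. This function has no pole at $-2\mu$, since $\hat h/p$ has none. So $\varphi^mf\in H^1$, and $f\neq0$. We multiply $z$, $f$ and $h$ by $e^{-i\mu y}$, which does not change the norms in \eqref{carl}, and we keep the same names. Then
\begin{equation}
\label{split}
h=(D+3\mu)f,\qquad(D^2+\ell^2)z=(D+\mu)f=\tfrac13h+\tfrac23Df.
\end{equation}
Apply \eqref{PT} to $F=\varphi^me^{3i\mu y}f$, with the two parameters $-m$ and $m-1$. We get
\begin{equation}
\label{first}
\|\varphi^mh\|^2=\|F'+(m-1)\tanh y\,F\|^2+(2m-1)\|\varphi^mf\|^2.
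\end{equation}

\underline{\sc Case \rm 4}. $m=1$ and $s\le\ell\le1$.

By \eqref{first}, $\|\varphi f\|<\|\varphi h\|$. Since $|\Gamma_\ell'|=\ell\,\Gamma_\ell$, \eqref{split} gives $|z|\le\frac13\Gamma_\ell*(|h|+2\ell|f|)$. So, by \eqref{green},
$$\|\varphi^{-1}z\|<\frac{1+2\ell}{3\ell(\ell+1)}\|\varphi h\|\le\frac{\|\varphi h\|}{s(s+1)}.$$

\underline{\sc Case \rm 5}. $m=s+1$ and $\ell\ge s$. Here $\nu=s-1$ belongs to $(0,1]$.

Put $W=\varphi^\nu z=\varphi^{m-2}z$, which is in $H^2$ because $\nu<s$. We normalize so that $\|W\|=1$, and we write
$$H=\|\varphi^mh\|,\qquad R=\|W'+\nu\tanh y\,W\|,\qquad Z=\|\varphi^{-1}W\|\le1.$$
Multiply the second equation in \eqref{split} by $\varphi^{2\nu}\bar z$, integrate, and take real parts. By \eqref{PT} the left hand side is
$$\|W'\|^2+\int(\ell^2-\nu^2\tanh^2y)|W|^2=R^2+\ell^2-2\nu^2+\nu(2\nu+1)Z^2.$$
On the right hand side we integrate by parts in the term with $Df$, and use Cauchy--Schwarz and \eqref{first}. It is at most
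$$\frac{HZ}3+\frac{2HR}{3\sqrt{2s+1}}\le\frac{HZ}3+R^2+\frac{H^2}{9(2s+1)}.$$
Since $\ell^2-2\nu^2\ge1+2\nu-\nu^2\ge1+\nu$, it follows that
\begin{equation}
\label{last}
1+\nu+\nu Z^2\le\frac{HZ}3+\frac{H^2}{9(2s+1)}.
\end{equation}
Suppose that $H\le s(s+1)$. Then $H\le2+4\nu$ and $H/(2s+1)\le6/5$. Using $Z\le1$ and $\frac43Z\le Z^2+\frac49$, we see that the right hand side of \eqref{last} is at most
$$\frac23+\frac49\nu+\nu Z^2+\frac2{15}(2+4\nu)=\frac{14}{15}+\frac{44}{45}\nu+\nu Z^2.$$
This contradicts \eqref{last}. Hence $H>s(s+1)$, which completes the proof of Claim \ref{CL4} and of Theorem \ref{Th2}.

\end{document}
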